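# Common divisors of totients of polynomials with linear and quadratic factors

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a primitive polynomial $f\in\mathbb Z[x]$ of degree $k\ge1$, put
$$\mathcal G(f)=\gcd\{\phi(|f(n)|): n\ge1,\ f(n)\ne0\}.$$
Venkataramana [Ve] asked whether $\mathcal G(f)$ is bounded in terms of $k$, and proved that $\mathcal G(f)\mid4$ when $k=1$. To my knowledge, the best results in higher degree are those of Brüdern and Soundararajan [BS].

* **(A)** Under Schinzel's Hypothesis H, $\mathcal G(f)\mid\phi(k!)r_1^2\cdots r_s^2$. Here $r_i$ is the number of roots of unity in the field defined by the $i$-th distinct irreducible factor of $f$.
* **(B)** If $f$ is a product of linear factors, then $\mathcal G(f)$ is bounded in terms of $k$ and has no prime factor above $2k+1$.
* **(C)** If $f$ is an irreducible quadratic, then $\mathcal G(f)$ is bounded by an unspecified absolute constant.
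* **(D)** There are unspecified absolute constants $\delta,h_0$ with the following property. For $h>h_0$, an irreducible quadratic with no fixed prime divisor has infinitely many values $f(n)$ free of primes below $n^\delta$ and of primes $\equiv1\pmod h$. This answers a question of Calegari about $n^2+1$ and $h=2^m$, for large $m$.

We strengthen (B), (C) and (D). All our results are unconditional. The first gives a bound of the shape (A), without Hypothesis H, for arbitrary products of linear and quadratic factors.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $f$ be primitive of degree $k$, with $s$ distinct irreducible factors, each of degree at most two. Then for every prime $\ell$,*
$$v_\ell(\mathcal G(f))\le v_\ell(\phi(k!))+C\,\frac s\ell\log\Big(2+\frac s\ell\Big).$$
*Consequently $\mathcal G(f)\mid\phi(k!)N_s$, where $N_s$ depends only on $s$, all its prime factors are $O(s)$, and $\log N_s\ll s\log^2(2s)$.*

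Thus the prime factors of $\mathcal G(f)$ are $O(k)$, and $\log\mathcal G(f)\ll k\log^2(2k)$. For $f=(x+1)\cdots(x+k)$ one has $\phi(k!)\mid\mathcal G(f)$. So the first bound has the right order, and the second is within one logarithm of it. Results (B) and (C) do not cover even a linear polynomial times an irreducible quadratic.

**Theorem 2.** *Let $f$ be a primitive irreducible quadratic with splitting field $K$. Then $\mathcal G(f)$ divides the number in the table.*

| $K$ | $\mathbb Q(i)$ | $\mathbb Q(\sqrt{\pm2})$ | $\mathbb Q(\sqrt{-3})$ | $\mathbb Q(\sqrt5)$ | $\mathbb Q(\sqrt{-7})$ | all others |
|---|---|---|---|---|---|---|
| bound | $2^{23}3^4$ | $2^{19}3^4$ | $2^{15}3^{11}$ | $2^{15}3^45^4$ | $2^{15}3^47^2$ | $2^{15}3^4$ |

In degree two, (A) predicts that only the primes 2 and 3 divide $\mathcal G(f)$. Theorem 2 proves this for all but two quadratic fields.

Our third result sifts the values of a quadratic completely by a set of primes which need not be defined by congruences. Let $\rho(m)$ be the number of roots of $f$ modulo $m$.

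**Theorem 3.** *There is an absolute $\delta>0$ with the following property. Let $f$ be an irreducible quadratic with no fixed prime divisor. Let $\mathcal P$ be a set of primes such that*
$$\sum_{p\le y,\ p\in\mathcal P}\frac{\rho(p)\log p}{p}=\kappa\log y+O(1),\tag{1}$$
*where $0<\kappa\le1/4$. Then for infinitely many $n$, every prime factor of $f(n)$ lies in $[n^\delta,n^{1-\delta}]$ and outside $\mathcal P$.*

**Corollary 4.** *The conclusion holds for $\mathcal P=\{p\equiv1 \bmod h\}$ whenever $[K(\zeta_h):K]\ge4$. In particular, one may take $h_0=18$ in (D), and infinitely many numbers $n^2+1$ have no prime factor $\equiv1\pmod{16}$.*

Theorem 3 fails for $\kappa=1/2$: take $f=4x^2+3$ and $\mathcal P=\{p\equiv3\bmod4\}$.

We do not treat irreducible factors of degree three or more, so Venkataramana's question remains open in general. The exponents in Theorem 2 are also larger than those predicted by (A).

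**Method and sources.** The main new step is to restrict to values $f(n)=pm_1m_2$, where $p$ is a small prime and $m_1,m_2$ are both slightly smaller than $n$. We can impose an arbitrary condition on either $m_i$ while applying a sieve weight to the other. An inequality of the kind used in the vector sieve of Brüdern and Fouvry [BF] then sifts both factors. The numerical condition needed at $\kappa=1/4$ turns out to be $\pi^2<10$.

The bilinear estimate behind this follows Iwaniec's dispersion method [I]. Its exponent $25/128$ matches Merikoski's [M] for $n^2+1$. Grimmelt and Merikoski [GM] obtain a longer range for certain quadratics of negative discriminant. We need every quadratic, so we give a proof. It uses the action of $\mathrm{SL}_2$ on quadratic forms, as in [DFI, GM], and the standard method of counting lattice points by mixing (compare [BKS]). The proof of Theorem 1 builds on the switching argument of [BS].

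## 2. Preliminaries

The letters $p,q,\ell$ denote primes.

**Lemma 5.** *Let $f=\pm\prod f_i^{a_i}$ be as in Theorem 1, and let $d_f$ be the gcd of its values. Let $w$ be sufficiently large, and let $h_1\ge1$ have no prime factor above $w$. There are $n_0,H\ge1$ and $F_i\in\mathbb Z[x]$ such that*
$$f(n_0+Hn)=\pm d_f\prod_iF_i(n)^{a_i}$$
*and the following hold.*

* *Each $F_i$ is irreducible, has positive leading coefficient, defines the same field as $f_i$, and is constant modulo $h_1$.*
* *No prime $p\le w$ divides a value of $F=\prod F_i$.*
* *No prime $p>w$ divides the leading coefficient or discriminant of $F$.*

*Proof.* We have $d_f\mid k!$ by [BS, Lemma 1]. Give the $f_i$ positive leading coefficients. Take $w>4k$ exceeding all primes dividing the leading coefficient or discriminant of $\prod f_i$. By the Chinese remainder theorem, choose $n_0$ with $v_p(f(n_0))=v_p(d_f)$ for all $p\le w$. Let $e_i$ be the part of $|f_i(n_0)|$ composed of these primes. Take $H$ to be a high power of $\prod_{p\le w}p$, and put $F_i(n)=f_i(n_0+Hn)/e_i$. ∎

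We call the $F_i$ *normalised*. For $\ell\le w$,
$$v_\ell\big(\phi(|f(n_0+Hn)|)\big)=v_\ell(\phi(d_f))+\sum_{p\mid F(n)}v_\ell(p-1).\tag2$$

Consider one normalised factor, with field $K$ and root-counting function $\rho$. Then $\rho(p^j)=\rho(p)$ for $j\ge1$, and this vanishes for $p\le w$. For $p>w$ it equals 1 in the linear case and $1+\chi_K(p)\in\{0,2\}$ in the quadratic case.

Fix a modulus $h$ with no prime factor above $w$. Put $G_h=\mathrm{Gal}(K(\zeta_h)/K)\subset(\mathbb Z/h)^\times$, so that $|G_h|\ge\phi(h)/2$. Every $m$ with $\rho(m)>0$ reduces to an element of $G_h$. The prime number theorem in progressions gives, for $c\in G_h$ and every $B$,
$$\sum_{p\le y,\ p\equiv c\ (h)}\rho(p)=\frac{\operatorname{li}y}{|G_h|}+O\big(y(\log y)^{-B}\big).\tag3$$

In the quadratic case put $\mathfrak c=\prod_p(p-1+\rho(p))/p>0$. Products over primes are taken in increasing order. For squarefree $e$ with $\rho(e)>0$, and any class $c$,
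$$\sum_{m\le y,\ e\mid m}\rho(m)=\mathfrak c\,y\prod_{p\mid e}\frac2{p+1}+O\big(e^{o(1)}(y/e)^{3/4}\big),\tag4$$
$$\sum_{m\le y,\ m\equiv c\ (h)}\rho(m)\le(2+o(1))\frac{\mathfrak c\,y}{\phi(h)}.\tag5$$
Indeed, $\rho=1*\chi_K*\vartheta$ with $\sum|\vartheta(m)|m^{-3/4}<\infty$. Replacing $\rho(m)$ by $\rho(em)$ multiplies its Dirichlet series by $\prod_{p\mid e}2(1+p^{-s})^{-1}$. The hyperbola method now gives (4). For (5), expand in characters $\chi$ modulo $h$. The twisted sum is $o(y)$ unless $\chi$ or $\chi\chi_K$ is principal, which happens for at most two $\chi$.

We quote three further results.

**Wirsing's theorem** [IK, Theorem 1.1]. Suppose $\mathcal P$ satisfies (1) with some $\kappa>0$. Let $g\ge0$ be multiplicative and supported on integers composed of primes in $\mathcal P$. Suppose $g(p)=\rho(p)/p+O(p^{-2})$ and $g(p^j)\ll p^{-j}$ for those primes. Then, for $y\ge2$,
$$\sum_{m\le y}g(m)=\Big(1+O\Big(\frac1{\log y}\Big)\Big)\frac{(\log y)^\kappa}{\Gamma(1+\kappa)}\prod_p\Big(\Big(1-\frac1p\Big)^\kappa\sum_{j\ge0}g(p^j)\Big).\tag6$$

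**The fundamental lemma** [FI, Lemma 6.8]. Suppose the sieve densities $0\le g(q)<1$ satisfy
$$\prod_{u\le q<v}(1-g(q))^{-1}\le2\Big(\frac{\log v}{\log u}\Big)^{\kappa'}\qquad(2\le u\le v),\tag7$$
where $\kappa'\ge1$, and let $D\ge z^{30\kappa'}$. Then there are upper and lower sieve weights for the primes up to $z$, bounded by 1 and supported on $d\le D$. Their main terms lie between $\frac12$ and $\frac32$ times $\prod_{q\le z}(1-g(q))$.

**Uniform mixing.** Fix a Haar measure on $\mathsf G=\mathrm{SL}_2(\mathbb R)$. Kim and Sarnak [KS] proved that $\lambda_1\ge\frac14-(\frac7{64})^2$ for every congruence subgroup $\Gamma$. The standard decay of matrix coefficients [V, §9.1] therefore gives, for $u_1,u_2\in C_c^1(\Gamma\backslash\mathsf G)$ and $\varepsilon'>0$,
$$\int_{\Gamma\backslash\mathsf G}u_1(y)u_2(yg)\,dy-\frac{\int u_1\int u_2}{\operatorname{vol}(\Gamma\backslash\mathsf G)}\ll_{\varepsilon'}\|g\|^{-25/32+\varepsilon'}S(u_1)S(u_2).\tag8$$
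Here $S$ is the $L^2$ Sobolev norm of order one, and the constant is independent of $\Gamma$.

**Conventions for §§3–7.** We let $F(n)=an^2+bn+c$ be a normalised irreducible quadratic of discriminant $\Delta$, and put $\mathcal R=\{p:\rho(p)=2\}$. Implied constants may depend on $F$ and other fixed data, except that those in $O(\varepsilon)$, $O(\varepsilon^2)$ and $O(1/w)$ are absolute.

## 3. Factorisations in residue classes

**Lemma 6.** *Let $\Phi_0$ be a smooth function on $M_2(\mathbb R)$ supported in a fixed compact set. Put $\Phi(g)=\Phi_0(g/\sqrt X)$, where $X\ge1$. Uniformly for congruence subgroups $\Gamma$ and left or right cosets $\mathcal C$ of $\Gamma$ in $\mathrm{SL}_2(\mathbb Z)$,*
$$\sum_{\gamma\in\mathcal C}\Phi(\gamma)=\frac{\int_{\mathsf G}\Phi}{\operatorname{vol}(\Gamma\backslash\mathsf G)}+O\big(\|\Phi_0\|_{C^{18}}X^{39/64+o(1)}\big).$$

*Proof.* Conjugating $\Gamma$ if necessary, assume $\mathcal C=\Gamma\gamma_0$. Put
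$$\mathcal K_\Phi(g_1,g_2)=\sum_{\gamma\in\mathcal C}\Phi(g_1^{-1}\gamma g_2)-\frac{\int\Phi}{\operatorname{vol}(\Gamma\backslash\mathsf G)}.$$
Fix a small neighbourhood $U$ of 1 whose left translates by $\mathrm{SL}_2(\mathbb Z)$ are disjoint. For fixed $\varphi_1,\varphi_2\in C_c^1(U)$, let
$$u_1(g)=\sum_{\gamma\in\Gamma}\varphi_1(\gamma g),\qquad u_2(g)=\sum_{\gamma\in\Gamma}\varphi_2(\gamma_0^{-1}\gamma g).$$
Their Sobolev norms do not depend on $\Gamma$ or $\gamma_0$. Integrate (8) against $\Phi(g)$ and unfold. Since $\{\|g\|\le T\}$ has measure $O(T^2)$, we obtain
$$\iint\mathcal K_\Phi(g_1,g_2)\varphi_1(g_1)\varphi_2(g_2)\,dg_1dg_2\ll\|\Phi_0\|_\infty X^{39/64+o(1)}.\tag9$$

In local coordinates at 1, the $C^1$ function $\prod_{i=1}^3\frac12\max(x_i,0)^2$ is a fundamental solution of $\partial_1^3\partial_2^3\partial_3^3$. Inserting a cutoff gives a fixed finite identity
$$\psi(1)=\sum_j\int\varphi_jD_j\psi\qquad(\psi\text{ smooth}),$$
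with $\varphi_j\in C_c^1(U)$ and left-invariant differential operators $D_j$ of order at most 9.

Apply this identity to both variables of $\mathcal K_\Phi$. The resulting derivatives are kernels $\mathcal K_{\Phi'}$, where $\Phi'$ is obtained from $\Phi$ by at most 18 left or right Lie derivatives. (A Lie derivative has integral zero.) These derivatives are linear vector fields on $M_2(\mathbb R)$, so they commute with scaling. Hence (9) gives the required bound for $\mathcal K_\Phi(1,1)$. ∎

Attach to an integer solution of $mm'=F(n)$ the binary quadratic form
$$Q(u,v)=am\,u^2+(2an+b)uv+m'v^2,$$
which has discriminant $\Delta$. We identify $Q$ with its coefficient vector. For fixed $h$ with no prime factor above $w$, let $\mathcal Q_h$ be the set of these forms with $m\equiv1\pmod h$.

Let $d$ be squarefree with no prime factor up to $w$. For a set $E$ of forms of discriminant $\Delta$ over $\mathbb Z/d$, let $\operatorname{dens}E$ be its proportion among all such forms. Call $E$ a *vanishing condition* if it is defined by requiring, for each $q\mid d$, that $Q$ vanish on a prescribed subset of $\mathbb P^1(\mathbb F_q)$.

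**Proposition 7.** *Let $\Omega$ be smooth and supported in a fixed compact subset of $\mathbb R^3\setminus\{0\}$. Then*
$$\sum_{Q\in\mathcal Q_h}\Omega(Q/X)\big(1_E(Q)-\operatorname{dens}E\big)\ll d^3\,\|\Omega\|_{C^{18}}X^{39/64+o(1)}.$$
*For a vanishing condition, $d^3$ may be replaced by the divisor function $\tau(d)$.*

*Proof.* Put $N=4ah$. Among integral forms of discriminant $\Delta$, the set $\mathcal Q_h$ is defined by congruences modulo $N$. It is therefore a finite union of $\Gamma(N)$-orbits. It suffices to treat one orbit $Q_0\circ\Gamma(N)$.

If $\Delta<0$, the stabiliser of $Q_0$ in $\Gamma(N)$ is trivial, and we put $\Phi_0(g)=\Omega(Q_0\circ g)$.

If $\Delta>0$, write $Q_0=L_1L_2$ with real linear forms. Since $\Delta$ is not a square, the stabiliser is infinite cyclic. A generator multiplies $L_1,L_2$ by $\lambda,\lambda^{-1}$, where $|\lambda|>1$. Choose $\psi\in C_c^\infty(\mathbb R)$ with $\sum_{j\in\mathbb Z}\psi(t+2j\log|\lambda|)=1$, and put
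$$\Phi_0(g)=\Omega(Q_0\circ g)\,\psi\Big(\log\frac{\|L_1\circ g\|}{\|L_2\circ g\|}\Big),$$
interpreted as zero when the first factor vanishes. On its support both norms are $\asymp1$.

In either case $\Phi_0$ is smooth, is supported in a fixed compact set, and satisfies $\|\Phi_0\|_{C^{18}}\ll\|\Omega\|_{C^{18}}$. The sum over the orbit equals
$$\sum_{\gamma\in\Gamma(N)}\Phi_0(\gamma/\sqrt X)\big(1_E(Q_0\circ\gamma)-\operatorname{dens}E\big).$$

Since $(d,N\Delta)=1$, the group $\Gamma(N)$ maps onto $\mathrm{SL}_2(\mathbb Z/d)$. The latter is transitive on forms of discriminant $\Delta$: over $\mathbb F_q$ such a form represents 1, and is therefore equivalent to $u^2-\frac\Delta4v^2$. Hence $\{g:Q_0\circ g\in E\}$ has density $\operatorname{dens}E$ in $\mathrm{SL}_2(\mathbb Z/d)$.

This set is a disjoint union of at most $d^3$ cosets of the trivial subgroup. For a vanishing condition, $g$ must map each prescribed subset into the zero set of $Q_0$ modulo $q$, which has at most two points. This defines at most two cosets of the pointwise stabiliser for each $q$, hence at most $\tau(d)$ cosets in all.

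Apply Lemma 6 to the lifts of these cosets and to $\Gamma(N)$ itself. The main terms cancel. ∎

## 4. A symmetric factorisation

Fix $0<\varepsilon<1/100$ and a nonzero smooth function $W\ge0$ supported in $[1,2]$. For large $M$ put $P=M^{\varepsilon/25}$. Let $I\subset\mathcal R\cap(P,C_0P]$ satisfy $|I|\gg P/\log P$, where $C_0$ is fixed.

Write $\mathbb E_M$ for the average over solutions of
$$F(n)=p\,m_1m_2,\qquad n\ge1,\quad p\in I,\tag{10}$$
with weights $W(m_1/M)W(m_2/M)$. It is symmetric in $m_1,m_2$. The proof below shows that the total weight is positive.

Put $\Xi(u)=W(u)/\sqrt u$ and
$$\langle\alpha\rangle_M=\frac{\sum_m\alpha(m)\rho(m)\Xi(m/M)}{\sum_m\rho(m)\Xi(m/M)}.$$
For squarefree $e$ composed of primes in $\mathcal R$, put
$$\omega_m(e)=\prod_{q\mid e}\frac{2-1_{q\mid m}}q.$$

**Proposition 8.** *Suppose $\alpha(m),\lambda_d\ll M^{o(1)}$, and $\lambda_d$ is supported on squarefree $d\le M^{25/128-\varepsilon}$ composed of primes in $\mathcal R\setminus I$. Then*
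$$\mathbb E_M\Big[\alpha(m_1)\sum_{d\mid m_2}\lambda_d\Big]=\Big\langle\alpha(m)\sum_d\lambda_d\omega_m(d)\Big\rangle_M+O(P^{-1/5}).$$

*Proof.* Put $x=M\sqrt P$ and $X=MP$. Use the forms $Q\in\mathcal Q_1$ with $m=m_1$ and $m'=pm_2$. On the support of the weights, $|2an+b|\asymp x$. So the weight, including the condition $n\ge1$, can be written as
$$W_p(Q)=W\Big(\frac mM\Big)W\Big(\frac{m'}{pM}\Big)W_0\Big(\frac{2an+b}x\Big)$$
with a fixed $W_0\in C_c^\infty(0,\infty)$. The unnormalised sum is
$$\sum_Q\alpha(m)\sum_{p\in I}\sum_d\lambda_dW_p(Q)1_{pd\mid m'}.$$
Write $1_{e\mid m'}=\omega_m(e)+\Psi_e(Q)$ with $e=pd$, and split the sum accordingly as $S_0+S_1$.

*The main term.* Fix $m\in[M,2M]$ and a root of $F$ modulo $m$. Comparison with an integral shows that the sum of $W_p(Q)$ over $n$ in this class is
$$\frac1m\int_0^\infty W\Big(\frac{F(u)}{pmM}\Big)du+O(1)=c_W\sqrt p\;\Xi(m/M)+O(1),$$
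where $c_W=a^{-1/2}\int_0^\infty W(u^2)\,du$. Only $O(1)$ primes of $I$ divide $m$. Hence
$$S_0=Z\sum_m\alpha(m)\rho(m)\Xi(m/M)\sum_d\lambda_d\omega_m(d)+O(M^{1+o(1)}),\tag{11}$$
where $Z=2c_W\sum_{p\in I}p^{-1/2}\asymp\sqrt P/\log P$.

*The error term.* Let $Q_t(u,v)=Q(u+tv,v)$. This corresponds to replacing $n$ by $n+tm$. There are $O(M)$ pairs $(m,\,n\bmod m)$. Cauchy's inequality over these pairs gives
$$|S_1|^2\ll M^{1+o(1)}\sum_{e_1,e_2}\Big|\sum_{t\in\mathbb Z}\sum_QW_{p_1}(Q)W_{p_2}(Q_t)\Psi_{e_1}(Q)\Psi_{e_2}(Q_t)\Big|,\tag{12}$$
where $e_i=p_id_i$. Only $|t|\ll\sqrt P$ contribute.

For $q\in\mathcal R$, the condition $q\mid m$ says that $Q(1,0)\equiv0\pmod q$. The last coefficients of $Q$ and $Q_t$ are $Q(0,1)$ and $Q(t,1)$. Thus $\Psi_{e_1}(Q)\Psi_{e_2}(Q_t)$ is a linear combination of indicators of vanishing conditions modulo $[e_1,e_2]$. The absolute values of the coefficients sum to at most 4.

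As a function of $Q/X$, the weight $W_{p_1}(Q)W_{p_2}(Q_t)$ is supported in a fixed compact set avoiding 0, since $m'\asymp X$. Each of its factors is a fixed smooth function of a linear form with coefficients $O(P)$. Its $C^{18}$ norm is therefore $O(P^{18})$.

By Proposition 7, we may replace $\Psi_{e_1}(Q)\Psi_{e_2}(Q_t)$ by its average $c(t)$ over forms modulo $[e_1,e_2]$. Summed over $e_1,e_2,t$, the resulting error is
$$\ll(PM^{25/128-\varepsilon})^2\,P^{1/2}\,P^{18}\,(MP)^{39/64+o(1)}\ll M.$$

For $q\in\mathcal R$, any form of discriminant $\Delta$ has two zeros on $\mathbb P^1(\mathbb F_q)$. So $Q(t,1)$ has $2-1_{q\mid m}$ roots modulo $q$. It follows that, for every $Q$, the function $t\mapsto\Psi_e(Q_t)$ has period $e$, mean zero, and mean absolute value at most $2\rho(e)/e$.

The uniform measure on forms is invariant under $Q\mapsto Q_t$. Hence $c(t)$ has both periods $e_1$ and $e_2$, has mean zero, and has mean absolute value at most $4\rho(e_1)\rho(e_2)/(e_1e_2)$. Its sum over any interval is therefore
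$$\ll M^{o(1)}\frac{\gcd(e_1,e_2)}{e_1e_2}.$$
There are $O(x)$ forms in the support of $W_{p_1}$. For each of them, $t\mapsto W_{p_2}(Q_t)$ has total variation $O(1)$. Partial summation in (12) now gives
$$|S_1|^2\ll M^{1+o(1)}\Big(M+x\sum_{e_1,e_2}\frac{\gcd(e_1,e_2)}{e_1e_2}\Big)\ll M^{2+o(1)}\sqrt P.$$

Taking $\alpha=1$ and $\lambda_d=1_{d=1}$ in this bound and in (11) evaluates the total weight, which is $\asymp M\sqrt P/\log P$. Dividing by it proves the proposition. ∎

## 5. Selberg weights

Let $1\le R\le M^{25/256-\varepsilon}$, and let $\mathcal S\subset\mathcal R\setminus I$ be a set of primes up to $R$. In this section $d$ runs over squarefree products of primes in $\mathcal S$. Define
$$\beta(d)=\prod_{q\mid d}\frac2{q-2},\qquad J(y)=\sum_{d\le y}\beta(d),\qquad J=J(R),$$
$$\xi_d(m)=\prod_{q\mid d}\Big(1-\frac q2\,1_{q\mid m}\Big),\qquad\nu(m)=\Big(\frac1J\sum_{d\le R}\beta(d)\xi_d(m)\Big)^2.$$
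Then $J\ll\log M$. Also $\nu\ge0$, and $\nu(m)=1$ if $m$ has no prime factor in $\mathcal S$.

Inside the square, the coefficient of $1_{e\mid m}$ is
$$\frac{\mu(e)}J\prod_{q\mid e}(1+\beta(q))\sum_{d\le R/e,\ (d,e)=1}\beta(d),$$
which has absolute value at most 1. So $\nu(m)=\sum_{d\mid m}\lambda_d$, with $d\le R^2$ and $|\lambda_d|\le\tau(d)^2$. Put $\tilde\nu(m)=\sum_d\lambda_d\omega_m(d)$. Proposition 8 gives
$$\mathbb E_M[\alpha(m_1)\nu(m_2)]=\langle\alpha\tilde\nu\rangle_M+O(P^{-1/5}).\tag{13}$$

Finally, put $b_q=\frac2q\big(1-J(R/q)/J\big)$ for $q\in\mathcal S$, and $b_q=\rho(q)/q$ otherwise.

**Lemma 9.**

(a) *If $m$ has no prime factor in $\mathcal S$, then $\tilde\nu(m)=1/J$.*

(b) *We have $J^2\,\mathbb E_M[\nu(m_1)\nu(m_2)]=1+O(1/w)+o(1)$.*

(c) *For a bounded function $v\ge0$ on the primes,*
$$J^2\,\mathbb E_M\Big[\nu(m_1)\nu(m_2)\sum_{q\mid m_1,\ q\le\sqrt{2M}}v(q)\Big]\le(1+O(1/w))\sum_{q\le\sqrt{2M}}v(q)b_q+o(1).$$

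*Proof.* Let $\mathbf E$ denote expectation in the model where the events $q\mid m$, for $q\in\mathcal S$, are independent with probability $2/q$. The $\xi_d$ are orthogonal in this model, and $\mathbf E\xi_d^2=1/\beta(d)$. Thus $\mathbf E\nu=1/J$, which is (a).

If $q\in\mathcal S$ divides $m$, then $\beta(q)\xi_q(m)=-1$. So the terms $d$ and $dq$ in the definition of $\nu$ cancel whenever both occur. Orthogonality gives
$$\mathbf E[\nu1_{q\mid m}]=\frac2{qJ^2}\sum_{R/q<d\le R,\ q\nmid d}\beta(d)\le\frac{b_q}J.\tag{14}$$

Apply (13) to the averages in (b) and (c). In each case $\alpha\tilde\nu$ is a combination of functions $1_{e\mid m}$, with squarefree $e\le\sqrt{2M}R^4\le M^{9/10}$ and coefficients $O(M^{o(1)})$. For such $e$ composed of primes in $\mathcal R$, (4) gives
$$\langle1_{e\mid m}\rangle_M=\prod_{q\mid e}\frac2{q+1}+O(e^{-1}M^{-1/50}).$$
Up to a negative power of $M$, both averages therefore equal their expectations $\mathbf E_2$ in the following model. Different primes $q\in\mathcal R$ behave independently. The event $q\mid m_1$ has probability $2/(q+1)$. Given $m_1$, the event $q\mid m_2$ has probability $\omega_{m_1}(q)$.

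At $q\in\mathcal S$, the probabilities that $q$ divides neither variable, only a specified one, or both, are
$$\frac{(q-1)(q-2)}{q(q+1)},\qquad\frac{2(q-1)}{q(q+1)},\qquad\frac2{q(q+1)}.$$
Compare these with the probabilities under $\mathbf E\otimes\mathbf E$. The ratio is $\mathfrak s_q=\frac{q(q-1)}{(q+1)(q-2)}$ in the first two cases, and is smaller in the third. Put $\mathfrak S=\prod_{q\in\mathcal S}\mathfrak s_q=1+O(1/w)$. Positivity and (14) give
$$\mathfrak S\Big(1-\sum_{q\in\mathcal S}b_q^2\Big)\le J^2\,\mathbf E_2[\nu(m_1)\nu(m_2)]\le\mathfrak S.$$
This proves (b), since $b_q\le2/q$.

Similarly $J^2\,\mathbf E_2[\nu(m_1)\nu(m_2)1_{q\mid m_1}]\le\mathfrak Sb_q$. For $q\in\mathcal S$ this follows from (14), and for other $q$ from independence. This proves (c). ∎

## 6. Proof of Theorem 3 and Corollary 4

Let $\varepsilon$ be a small absolute constant. Since $d_f=1$, Lemma 5 lets us replace $f$ by a normalised $F$ with $w>1/\varepsilon$. We may assume $\mathcal P\subset\mathcal R$.

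For large $Y$ put $z=Y^{\varepsilon^4}$ and $R=Y^{25/256-\varepsilon}$. Let $\mathcal A$ be the set of positive integers with no prime factor in $\mathcal P$ and none up to $z$. Take
$$\mathcal S=\{q\in\mathcal R:\ q\le R,\text{ and } q\in\mathcal P\text{ or }q\le z\}.$$
We first show that some $M\in[Y,Y^{1+\varepsilon}]$ satisfies
$$J\langle1_{\mathcal A}\rangle_M\ge(1-O(\varepsilon))\Big(\frac{25}{256}\Big)^\kappa\frac{\sin\pi\kappa}{\pi\kappa}.\tag{15}$$

Let $L(y)$ be the sum of $\rho(m)/m$ over $m\le y$ with no prime factor in $\mathcal P$. Let $J_{\mathcal P}(y)$ be the sum of $\beta(d)$ over squarefree $d\le y$ composed of primes in $\mathcal P$. By (6), applied to $\mathcal P$ and its complement,
$$L(y)\sim C_1(\log y)^{1-\kappa},\qquad J_{\mathcal P}(y)\sim C_2(\log y)^\kappa.$$
Multiplying the Euler products and using $2/(q-2)\ge2/(q-1)$ gives
$$C_1C_2\ge\frac{\mathfrak c}{\Gamma(2-\kappa)\Gamma(1+\kappa)}.\tag{16}$$

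To account for the primes up to $z$, let $\mathcal E$ be the set of integers composed of primes $q\le z$ in $\mathcal R\setminus\mathcal P$. Put $\Pi=\sum_{e\in\mathcal E}\rho(e)/e$. The sum of $\beta(e)$ over squarefree $e\in\mathcal E$ is at least $\Pi$. Under either weighting, the mean of $\log e$ is at most
$$\sum_{q\le z}\frac{\rho(q)\log q}q+O(1)\le2\log z.$$
By Markov's inequality, the $e\le Y^{\varepsilon^2}$ carry a proportion at least $1-2\varepsilon^2$ of either sum. Consequently
$$J\ge(1-2\varepsilon^2)\Pi\,J_{\mathcal P}(RY^{-\varepsilon^2})\ge(1-O(\varepsilon))\,\Pi C_2\Big(\frac{25}{256}\log Y\Big)^\kappa.\tag{17}$$

Likewise, $L_{\mathcal A}(y)=\sum_{m\le y,\,m\in\mathcal A}\rho(m)/m$ satisfies
$$L(y)\le\Pi L_{\mathcal A}(y)\le(1-2\varepsilon^2)^{-1}L(yY^{\varepsilon^2}).$$
So $\Pi L_{\mathcal A}(y)=(1+O(\varepsilon^2))C_1(\log y)^{1-\kappa}$ for $y\ge Y$.

The denominator of $\langle\cdot\rangle_M$ is asymptotic to $\mathfrak cM\int\Xi$. Interchanging sum and integral therefore gives
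$$\int_Y^{Y^{1+\varepsilon}}\langle1_{\mathcal A}\rangle_M\frac{dM}M\ge\frac{1+o(1)}{\mathfrak c}\big(L_{\mathcal A}(Y^{1+\varepsilon})-L_{\mathcal A}(2Y)\big).$$
The interval has logarithmic length $\varepsilon\log Y$. Hence some $M$ in it satisfies
$$\langle1_{\mathcal A}\rangle_M\ge(1-O(\varepsilon))\frac{(1-\kappa)C_1}{\mathfrak c\,\Pi}(\log Y)^{-\kappa}.$$
Together with (16), (17) and $\Gamma(1-\kappa)\Gamma(1+\kappa)=\pi\kappa/\sin\pi\kappa$, this proves (15).

For this $M$ take $I=(\mathcal R\setminus\mathcal P)\cap(P,C_0P]$. By (1) and (3), $|I|\gg P/\log P$ if $C_0$ is large enough. Since $P>z$, the set $I$ is disjoint from $\mathcal S$.

We have $\nu\ge1_{\mathcal A}$, so
$$\big(\nu(m_1)-1_{\mathcal A}(m_1)\big)\big(\nu(m_2)-1_{\mathcal A}(m_2)\big)\ge0.$$
Expand and average. Symmetry, (13) and Lemma 9(a),(b) give
$$J^2\,\mathbb E_M[1_{\mathcal A}(m_1)1_{\mathcal A}(m_2)]\ge2J\langle1_{\mathcal A}\rangle_M-1-O(\varepsilon).$$
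The function of $\kappa$ in (15) decreases on $(0,1/4]$ and equals $\sqrt{10}/(2\pi)$ at $\kappa=1/4$. The right side above is therefore at least
$$\frac{\sqrt{10}}\pi-1-O(\varepsilon),$$
which is positive for a small absolute $\varepsilon$.

Thus (10) has a solution with $m_1,m_2\in\mathcal A\cap[M,2M]$. All prime factors of $F(n)$ then lie in $(z,2M]$ and outside $\mathcal P$, while $n\asymp M^{1+\varepsilon/50}$. Letting $Y\to\infty$ proves Theorem 3 with $\delta=\varepsilon^4/2$. The substitution $n\mapsto n_0+Hn$ changes $n$ only by a bounded factor. ∎

For Corollary 4, note that by (3) the primes $\equiv1\pmod h$ satisfy (1) with $\kappa=1/[K(\zeta_h):K]$. Moreover $\phi(h)\ge8$ for every $h>18$, and $[\mathbb Q(\zeta_{16}):\mathbb Q(i)]=4$. ∎

## 7. Proof of Theorem 2

Here $d_f\mid2$, so $\phi(d_f)=1$. Fix $\ell$ and a small $\varepsilon$, and normalise with $w>\max(\ell,1/\varepsilon)$.

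If $[K(\zeta_\ell):K]\ge4$, then Corollary 4, applied to $F$, and (2) show that $\ell\nmid\mathcal G(f)$. This covers every $\ell\ge5$, except $\ell=5$ with $K=\mathbb Q(\sqrt5)$ and $\ell=7$ with $K=\mathbb Q(\sqrt{-7})$.

In the remaining cases, let $r$ be the number of roots of unity in $K$, and put
$$\kappa=\frac1{|G_\ell|},\qquad\sigma=\sum_{j\ge1}\frac1{|G_{\ell^j}|},\qquad\Theta(\kappa)=\int_0^1\frac{1-(1-u)^\kappa}u\,du.$$
Let $v(q)=\min(v_\ell(q-1),30)$. By (3), its mean over primes weighted by $\rho$ is $\bar v=\sum_{j=1}^{30}|G_{\ell^j}|^{-1}\le\sigma$.

Let $I$ consist of the primes $p\in\mathcal R\cap(P,2P]$ with $v_\ell(p-1)=v_\ell(r)$. By (3), $|I|\gg P/\log P$. Take $R=M^{25/256-\varepsilon}$ and
$$\mathcal S=\{q\in\mathcal R\setminus I:\ q\le R,\ q\equiv1\bmod\ell\}.$$

*Primes up to $\sqrt{2M}$.* We have $\prod_{p\in I}(1+\beta(p))=1+O(1/\log M)$. So (6) gives $J(y)=C_2(\log y)^\kappa+O(1)$ uniformly for $1\le y\le R$, with a constant $C_2>0$. By (3) and partial summation,
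$$\sum_{q\le\sqrt{2M}}v(q)b_q\le\bar v\Big(\Theta(\kappa)+\log\frac{\log\sqrt M}{\log R}\Big)+o(1).\tag{18}$$

*Larger primes.* Apply (13) with
$$\alpha(m)=\nu(m)\sum_{q\mid m,\ q>\sqrt{2M}}(v(q)-\bar v).$$
Write $m=qu$ with $u<\sqrt{2M}$. Then $\rho(m)=\rho(q)\rho(u)$, and $\nu(m)\tilde\nu(m)=\nu(u)\tilde\nu(u)$. For every $B$, (3) gives
$$\sum_{q>\sqrt{2M}}\rho(q)(v(q)-\bar v)\,\Xi(qu/M)\ll\frac Mu(\log M)^{-B}.$$
Since $\nu(u)\le\tau(u)^2$ and $\tilde\nu(u)\ll(\log M)^{O(1)}$, it follows that $\langle\alpha\tilde\nu\rangle_M=o(J^{-2})$. An integer $m_1\le2M$ has at most one prime factor above $\sqrt{2M}$. These primes therefore contribute at most $\bar v+o(1)$ to the mean of $\sum_{q\mid m_1}v(q)$, when (10) is weighted additionally by $\nu(m_1)\nu(m_2)$.

Combine this with (18), Lemma 9(b),(c) and symmetry. For large $M$, some solution of (10) satisfies
$$\sum_{q\mid m_1}v(q)+\sum_{q\mid m_2}v(q)\le2\sigma\Big(1+\Theta(\kappa)+\log\frac{128}{25}\Big)+O(\varepsilon).\tag{19}$$

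The function $\Theta$ is increasing, with $\Theta(1)=1$ and $\Theta(\frac12)=2-2\log2<0.614$. Also $\log(128/25)<1.634$. For small $\varepsilon$, the right side of (19) is thus less than $7.27\sigma$ if $\kappa=1$, and less than $6.5\sigma$ if $\kappa\le\frac12$. The left side is an integer, so we obtain the following bounds.

| $\ell$ | $K$ | $\kappa$ | $\sigma$ | bound in (19) | $v_\ell(r)$ |
|---|---|---|---|---|---|
| 2 | $\mathbb Q(i)$ | 1 | 3 | 21 | 2 |
| 2 | $\mathbb Q(\sqrt{\pm2})$ | 1 | 5/2 | 18 | 1 |
| 2 | other | 1 | 2 | 14 | 1 |
| 3 | $\mathbb Q(\sqrt{-3})$ | 1 | 3/2 | 10 | 1 |
| 3 | other | 1/2 | 3/4 | 4 | 0 |
| 5 | $\mathbb Q(\sqrt5)$ | 1/2 | 5/8 | 4 | 0 |
| 7 | $\mathbb Q(\sqrt{-7})$ | 1/3 | 7/18 | 2 | 0 |

All these bounds are below 30, so $v(q)=v_\ell(q-1)$ for every $q\mid m_1m_2$. The prime $p$ in (10) adds at most $v_\ell(r)$. By (2), $v_\ell(\mathcal G(f))$ is at most the sum of the last two columns. ∎

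## 8. Proof of Theorem 1

Fix $\ell$ and an integer $j_0\ge1$. Apply Lemma 5 with $h_1=\ell^{j_0}$ and $w$ large. Write $F=\prod F_i$, and let $K_i,\rho_i$ belong to $F_i$. The number of roots of $F$ modulo a prime $q$ is $\rho_F(q)=\sum_i\rho_i(q)$.

**In this section constants implied by $\ll$ are absolute unless marked, and $x$ is sufficiently large in terms of all fixed data.**

Put
$$\kappa_i=\frac1{[K_i(\zeta_\ell):K_i]},\qquad\kappa=\sum_i\kappa_i\le\frac{4s}\ell,$$
$$D=x^{1/2000},\qquad y=D^{1/30},\qquad z=y^{\varepsilon/(\kappa+1)},$$
where $\varepsilon<1$ is a positive absolute constant chosen below. Let $\mathcal B$ be the set of primes $q\le z$ with $q\equiv1\pmod\ell$. Define
$$V=\prod_{q\in\mathcal B}\Big(1-\frac{\rho_F(q)}q\Big),\qquad U_i=\prod_{q\le y,\ q\notin\mathcal B}\Big(1-\frac{\rho_i(q)}q\Big).$$

Every sieve density used below is at most $(\rho_F(q)1_{q\in\mathcal B}+\rho_i(q))/q$ for one index $i$. For $q>w$, the number $\rho_i(q)$ depends only on $K_i$ and $q$. So by Mertens' theorem in progressions, we may choose $w$ such that (7) holds with $\kappa'=\kappa+1$ for the primes up to $z$, and with $\kappa'=1$ for those in $(z,y]$.

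Multiplying the upper sieves for these two disjoint ranges gives an upper sieve of level $D^2$. Its main term is at most $9/4$ times the expected product. This factor is independent of $s$.

Let $\mathcal N$ be the set of $n\in(x,2x]$ for which $F(n)$ has no prime factor in $\mathcal B$. The fundamental lemma gives $|\mathcal N|\ge xV/3$.

### Removing prime values

Fix $i$ and $m\le x/D^3$ with no prime factor in $\mathcal B$. Put
$$\rho_i^*(m)=\rho_i(m)\prod_{q\mid m}\Big(1-\frac{\rho_i(q)}q\Big)^{-1}.$$
Consider each root class of $F_i$ modulo $m$. Sift out the roots of $F$ modulo the primes in $\mathcal B$, and the roots of $F_i$ modulo the other primes $q\le y$ not dividing $m$. The remainder in each class is $O(D^{2+o(1)})$, which is negligible because $x/m\ge D^3$. Thus
$$\#\{n\in\mathcal N:F_i(n)/m\text{ is a prime}>y\}\ll xVU_i\frac{\rho_i^*(m)}m,\tag{20}$$
with a constant independent of $\varepsilon$.

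If $\kappa_i<1$, then $U_i=o(1)$. If $\kappa_i=1$, then $U_i\sim\varepsilon/(\kappa+1)$, and there are at most $\kappa$ such indices. Hence $\sum_iU_i\le\varepsilon+o(1)$. By (20) with $m=1$, we can fix an absolute $\varepsilon$ so that
$$\mathcal N'=\{n\in\mathcal N:\text{no }F_i(n)\text{ is prime}\}$$
has at least $xV/6$ elements.

### The main estimate

We claim that, for each $i$ and each $h=\ell^j$ with $1\le j\le j_0$,
$$\#\{(n,p):n\in\mathcal N',\ p\mid F_i(n),\ p\equiv1\bmod h\}\ll\frac{xV}h\log(2+\kappa).\tag{21}$$
Every prime counted here exceeds $z$. Let $G_h$ be the group attached to $K_i$, so that $|G_h|\ge h/4$. We consider three ranges.

**Range 1: $p\le x/D^3$.** Sifting the root classes modulo $p$ by $\mathcal B$ leaves $\ll xV\rho_i(p)/p$ values of $n$. By (3), the total is
$$\ll\frac{xV}h\log\frac{\log x}{\log z}\ll\frac{xV}h\log(2+\kappa).$$

**Range 2: $p>x/D^3$ and $m=F_i(n)/p\le x/D^3$.** Here $m>1$ and $m\equiv F_i(0)\pmod h$. For a character $\chi$ of $G_h$, put
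$$Z(\chi)=\sum_m\chi(m)\rho_i^*(m)\,m^{-1-1/\log x},$$
summed over $m$ with no prime factor in $\mathcal B$. Write $Z(1)$ for the trivial character.

We have $U_iZ(1)\ll1$. Indeed, the combined Euler factor at $q\le y$ is at most $1+2/(q(q-1))$. The primes above $y$ contribute a bounded factor, because $\log x/\log y$ is an absolute constant.

For nontrivial $\chi$ we have $Z(\chi)-1=o(Z(1))$, by the following two cases.

* If $\kappa_i=1$, only primes above $z$ occur in the Euler product. Then (3) gives $Z(\chi)=1+o(1)$.
* If $\kappa_i<1$, the classes of $G_h$ that are not $1$ modulo $\ell$ form the complement of a proper subgroup, so they generate $G_h$. Thus $\chi\ne1$ on one of them. No prime in that class belongs to $\mathcal B$. The Euler products and (3) give $Z(1)\to\infty$ and $Z(\chi)/Z(1)\to0$.

For $m\le x$ we have $m^{-1}\le e\,m^{-1-1/\log x}$. By (20) and orthogonality, this range therefore contributes
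$$\ll\frac{xVU_i}{|G_h|}\sum_\chi|Z(\chi)-1|\ll\frac{xV}h.$$

**Range 3: both $p$ and $F_i(n)/p$ exceed $x/D^3$.** Now $F_i$ is quadratic and $p\le xD^4$. Let $a$ be its leading coefficient and $\mathfrak c$ its constant from §2. Cover this range by $O(\log D)$ dyadic intervals $(M,2M]$ with $x/D^3\le M\le xD^4$.

Fix a smooth $W_1$ with $1_{[1,2]}\le W_1\le1_{[1/2,3]}$. Give the solutions of
$$mm'=F_i(n),\qquad m\equiv1\pmod h$$
the weight $W_1(n/x)W_1(m/M)$, and let $T_M$ be their total weight. The variable $m$ now stands for $p$. Sift these solutions by requiring $q\nmid m$ for $w<q\le y$, and $q\nmid F(n)$ for $q\in\mathcal B$.

Modulo $q>w$, the equation $mm'=F_i(n)$ has $q(q-1+\rho_i(q))$ solutions. Each residue of $n$ occurs in exactly $q-1$ solutions with $m\ne0$. So the proportion surviving at $q$ is
$$\frac{q-1}{q-1+\rho_i(q)}\Big(1-1_{q\in\mathcal B}\frac{\rho_F(q)}q\Big).$$

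Apply Proposition 7 with $X=\max(M,x^2/M)\le xD^4$, after inserting a redundant smooth cutoff to $m'\asymp_Fx^2/M$. The test function has $C^{18}$ norm $O_F(D^{8\cdot18})$. The total sieve remainder is
$$\ll_F\sum_{d\le D^2}d^3D^{144}(xD^4)^{5/8}\ll x^{3/4}.$$
By Mertens' theorem and the definition of $\mathfrak c$,
$$\prod_{q\le y}\frac{q-1}{q-1+\rho_i(q)}\ll\frac1{\mathfrak c\log y}.$$
Hence the interval $(M,2M]$ contributes
$$\ll\frac{T_MV}{\mathfrak c\log y}+O_F(x^{3/4}).$$

It remains to bound $T_M$. If $M\le x$, count $n$ in the root classes modulo $m$ and use (5). This gives $T_M\ll\mathfrak cx/h$. If $M\ge x\log x$, do the same with $m'$, which satisfies $m'\asymp ax^2/M\le x$ and $m'\equiv F_i(0)\pmod h$. The bound is the same. For the remaining $O(\log\log x)$ intervals, counting modulo $m'$ gives $T_M\ll_Fx$.

Therefore $\sum_MT_M\ll\mathfrak cx(\log D)/h$ for large $x$. Since $\log D=30\log y$, Range 3 contributes $\ll xV/h$. This proves (21).

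### Conclusion

Sum (21) over $i\le s$ and $j\le j_0$, and divide by $|\mathcal N'|$. Since $\kappa\le4s/\ell$, some $n$ satisfies
$$\sum_{p\mid F(n)}\min\big(v_\ell(p-1),j_0\big)\le C\,\frac s\ell\log\Big(2+\frac s\ell\Big).$$
The constant $C$ is absolute, and in particular independent of $j_0$. Choose $j_0$ larger than the right side. Then no term is truncated, and (2), together with $\phi(d_f)\mid\phi(k!)$, gives the stated bound for $v_\ell(\mathcal G(f))$.

Finally, take $N_s=\prod_\ell\ell^{\lfloor C(s/\ell)\log(2+s/\ell)\rfloor}$. Only primes $\ell\ll s$ occur, and
$$\log N_s\ll s\log(2s)\sum_{\ell\ll s}\frac{\log\ell}\ell\ll s\log^2(2s).\qquad∎$$
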